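# Averaged and single-band Beale–Kato–Majda criteria, and the weak-$L^{5/2}$ endpoint for the dissipation wavenumber

Claude

*Autonomous unpublished manuscript*

**Abstract.** We improve the Cheskidov–Shvydkoy regularity criterion for the 3D Euler and Navier–Stokes equations, and the later criteria of Cheskidov–Dai and Luo. Those criteria require smallness in every sufficiently high dyadic shell. We show that smallness on average, along one sequence of scales, is enough. In the viscous case each shell need only be observed during its parabolic time window, which proves a conjecture of Luo, and one finite band of shells suffices. We also prove that a Leray–Hopf solution is regular if its dissipation wavenumber lies in $L^{5/2,\infty}$, with no smallness assumption.

## 1. Introduction

### 1.1. Setting

Consider
$$
\partial_tu+u\cdot\nabla u+\nabla P=\nu\Delta u,\qquad \operatorname{div}u=0\qquad\text{in }\mathbb R^3\times(0,T),
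$$
where $\nu\ge0$ and $T<\infty$. Write $\omega=\operatorname{curl}u$. A *solution* is a weak solution $u\in C_w([0,T];L^2)$ with the following additional property.

* If $\nu>0$, it is a Leray–Hopf solution: $u\in L^2(0,T;H^1)$, and the energy inequality holds from almost every initial time.
* If $\nu=0$, it belongs to $C([0,T);H^3)$.

The time $T$ is *regular* if $u\in C((T-h,T];H^3)$ for some $h>0$, and *singular* otherwise. Throughout, $U>0$ is an upper bound for $\sup_t\|u(t)\|_2$.

Fix $a\in[\frac12,1)$ and a smooth radial function $0\le\chi\le1$ with $\chi=1$ for $|\xi|\le a$ and $\chi=0$ for $|\xi|\ge1$. The value $a=\frac12$ is used in [CS], and $a=\frac34$ in [CD, Lu]. For $q\in\mathbb Z$ put
$$
\lambda_q=2^q,\qquad \widehat{u_{\le q}}=\chi(\xi/\lambda_{q+1})\hat u,\qquad u_q=u_{\le q}-u_{\le q-1}.
$$
Thus $\hat u_q$ is supported in $a\lambda_q\le|\xi|\le2\lambda_q$.

Given a small $c_0>0$, call the shell $q$ *active* at time $t$ if $\|u_q(t)\|_\infty\ge c_0\nu\lambda_q$. The dissipation wavenumber of [CS] is
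$$
\Lambda(t)=\lambda_{Q(t)},\qquad Q(t)=\min\{q\ge0:\text{ no shell }p>q\text{ is active at time }t\}.
$$
When $\nu=0$, all shells are active and $\Lambda=\infty$.

### 1.2. Previous results

Suppose $u\in C([0,T);H^3)$. Cheskidov and Shvydkoy [CS] proved, for $\nu\geq0$, that $T$ is regular if
$$
\int_0^T\sup_{q\le Q(t)}\|\omega_q\|_\infty\,dt<\infty. \tag{1}
$$
The strongest criteria of this type that I know are the following, each with a small absolute constant $\delta$:
$$
\lim_{h\to0}\ \sup_q\int_{T-h}^T\|\omega_q\|_\infty\,dt\le\delta\qquad(\nu=0,\text{ Planchon [Pl]}), \tag{2}
$$
$$
\limsup_{q\to\infty}\int_{T/2}^T\mathbf 1_{q\le Q(t)}\|\omega_q\|_\infty\,dt\le\delta\qquad(\nu>0,\text{ Cheskidov–Dai [CD]}), \tag{3}
$$
$$
\limsup_{q\to\infty}\int_{T-c\lambda_q^{-2}}^T\|\nabla u_{\le q}\|_\infty\,dt\le\delta\qquad(\nu=1,\text{ Luo [Lu]}). \tag{4}
$$
In (4), $c\ge1$ is a universal constant. Luo notes that (3) and (4) are hard to compare. He conjectures [Lu, §1.2] that regularity is equivalent to
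$$
\limsup_{q\to\infty}\int_{T-c\lambda_q^{-2}}^T\|\omega_q\|_\infty\,dt\le\delta. \tag{5}
$$
Bradshaw and Grujić [BG] have related criteria in $\dot B^{-s}_{\infty,\infty}$, $0<s<1$. These use a frequency window whose endpoints depend on that norm of the solution.

In terms of $\Lambda$ alone, the best criterion I know is $\Lambda\in L^{5/2}(0,T)$, also from [CS].

### 1.3. New results

Fix $K$ such that
$$
\beta:=4a^2K>1.
$$
Put $T_q=\max\{0,\,T-K/(\nu\lambda_q^2)\}$, with $T_q=0$ if $\nu=0$. Define
$$
A_q=\int_{T_q}^T\|\omega_q(t)\|_\infty\,\mathbf 1_{\{q\text{ is active at time }t\}}\,dt .
$$
For $\varepsilon>0$, define also
$$
F_N(t)=\sup\Big\{\big(\|\nabla u_{\le q}(t)\|_\infty-\varepsilon\nu\lambda_q^2\big)_+\ :\ q\le N,\ \ \nu\lambda_q^2(T-t)\le K\Big\}.
$$

**Theorem 1 (averaged criterion).** *There are $\varepsilon,\delta,\bar c>0$, depending only on $\chi,a,K$, with the following property. Let $\nu\ge0$ and $0<c_0\le\bar c$. If $T$ is singular, then there is $C_u<\infty$ such that, for every $N\ge1$,*
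$$
\int_0^TF_N\,dt\ge\delta N-C_u\qquad\text{and}\qquad\sum_{q=1}^NA_q\ge\delta N-C_u .
$$
*In particular, $T$ is regular if*
$$
\liminf_{N\to\infty}\frac1N\sum_{q=1}^NA_q<\delta. \tag{6}
$$

Condition (1) gives $A_q\to0$ by dominated convergence. Each of (2)–(5) makes $\limsup A_q$ small. For (2), use that $\int_0^{T-h}\|\omega_q\|_\infty dt\to0$ as $q\to\infty$. For (4), use $u_q=u_{\le q}-u_{\le q-1}$.

So, up to the values of the small constants, (6) contains all of (1)–(5). It also allows $(A_q)$ to be unbounded. For $\nu>0$ it does not assume regularity before $T$.

**Corollary (Luo's conjecture).** *Let $\nu=1$ and $a=\frac34$, as in [Lu]. For every $c>\frac49$ there is $\delta>0$ such that (5) holds if and only if $T$ is regular.*

Indeed, take $K=c$ in Theorem 1 and halve $\delta$. The converse follows from $\|\omega_q\|_\infty\le C\|u\|_{H^3}$.

**Theorem 2 (one band suffices).** *Let $\nu>0$ and $\theta>\frac54\cdot\frac{\beta}{\beta-1}$. There are $\delta,\bar c>0$ depending only on $\chi,a,K,\theta$, and $M_0$ depending in addition only on $\nu,T,U$, with the following property. If $0<c_0\le\bar c$ and*
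$$
\sum_{M<q\le\theta M}A_q\le\delta M\qquad\text{for a single integer }M\ge M_0,
$$
*then $T$ is regular.*

By taking $K$ large, one can use a single frequency band $[\lambda,\lambda^\theta]$ for any $\theta>\frac54$. Nothing is assumed about the other frequencies.

**Theorem 3 (beyond $\Lambda\in L^{5/2}$).** *There is $\bar c>0$, depending only on $\chi$ and $a$, with the following property. Let $\nu>0$ and $0<c_0\le\bar c$. If a Leray–Hopf solution satisfies*
$$
\liminf_{\lambda\to\infty}\frac1{\log\lambda}\int_0^T\min\{\Lambda(t),\lambda\}^{5/2}\,dt<\infty, \tag{7}
$$
*then $u\in C((0,T];H^3)$. In particular, this holds if*
$$
\Lambda\in L^{5/2,\infty}(0,T)\qquad\text{or}\qquad\int_0^T\frac{\Lambda^{5/2}}{\log(e\Lambda)}\,dt<\infty .
$$

The first special case implies (7) by the layer-cake formula. The second does so because $x^{5/2}/\log(ex)$ is increasing on $[1,\infty)$. No smallness is required in (7). For example, the bound $\Lambda(t)\le C(T-t)^{-2/5}$ prevents blow-up for every $C$.

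Two limitations should be stated. We do not obtain regularity from $\Lambda\in L^p$ for any $p<\frac52$. Also, $\delta$ in (6) is small. The bound $\|u(t)\|_\infty\le C(T-t)^{-1/2}$ makes $(A_q)$ bounded when $\nu>0$, so allowing arbitrary $\delta$ would exclude Type I blow-up.

### 1.4. Methods and credit

Theorems 1 and 2 use an energy that is a Sobolev norm below a cutoff frequency and a multiple of the $L^2$ norm above it. Multipliers that interpolate between two norms in this way come from the $I$-method [CKSTT]. In the viscous case the cutoff moves parabolically, as in Schonbek's Fourier splitting [Sc] and Luo's time windows [Lu]. Absorbing inactive shells into the dissipation is the idea of [CS].

Theorem 3 uses the energy measure [LS] and a zoom with the Euler scaling (see [CW, Se]). Chae and Wolf [CW] showed that the energy measure of an Euler flow has no atoms if $\sup_t(T-t)\|\nabla u\|_\infty<\infty$. A transfer of this to Navier–Stokes is argued in [PG]. Ingimarson [In] used their theorem to turn an endpoint bound for Euler into a small one, and the last step of our proof follows the same pattern. Hypothesis (7) gives no pointwise-in-time gradient bound, so we exclude atoms by a selection of scales and a separate Liouville lemma.

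### 1.5. Classical facts used

**(L)** ([Le]; see [RRS].) Let $\nu>0$. For almost every $t$ we have $u(t)\in H^1$, and $u$ is smooth, with values in every $H^k$, on $(t,\,t+c\nu^3\|\nabla u(t)\|_2^{-4}]\cap(0,T]$. Hence, if $T$ is singular,
$$
\|\nabla u(t)\|_2^2\ge c\,\nu^{3/2}(T-t)^{-1/2}\quad\text{for a.e. }t<T. \tag{8}
$$

**(E)** ([Ka, BKM].) For each integer $k\geq3$, the Euler equations have a unique local solution in $C_tH^k$ for divergence-free $H^k$ data. It continues in $H^k$ as long as $\int\|\omega\|_\infty dt$ stays finite.

We also use Bernstein's inequalities. In particular, for divergence-free $u$,
$$
\|\nabla u_q\|_\infty\le C_B\min\{\lambda_q\|u_q\|_\infty,\ \|\omega_q\|_\infty\},\qquad\|\nabla u_{\le q}\|_\infty\le C\lambda_q^{5/2}\|u\|_2. \tag{9}
$$

## 2. A truncated Sobolev energy

Let $\sigma>0$ and $b\in(0,1)$. Choose a smooth $\zeta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,b]$ and to $0$ on $[1,\infty)$. For $\kappa>0$ define
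$$
W_\kappa(\xi)=\kappa^\sigma\exp\Big(-\sigma\int_{|\xi|/\kappa}^\infty\zeta(r)\,\frac{dr}r\Big).
$$
Then $W_\kappa\le\kappa^\sigma$, with equality for $|\xi|\ge\kappa$. Uniformly in $\kappa$,
$$
W_\kappa\asymp\min\{|\xi|,\kappa\}^\sigma,\qquad|\partial^\alpha_\xi W_\kappa|\le C_\alpha|\xi|^{-|\alpha|}W_\kappa. \tag{10}
$$
Moreover,
$$
\kappa\,\partial_\kappa W_\kappa=\sigma\big(1-\zeta(|\xi|/\kappa)\big)W_\kappa\le\frac{\sigma|\xi|^2}{b^2\kappa^2}W_\kappa. \tag{11}
$$

Let $W$ be the Fourier multiplier with symbol $W_\kappa$, and let $w_p=\min\{\lambda_p,\kappa\}^\sigma$. Set
$$
\mathcal E=\langle Wu,u\rangle\asymp\sum_pw_p\|u_p\|_2^2,\qquad
\mathcal D=\langle W\nabla u,\nabla u\rangle\asymp\sum_p\lambda_p^2w_p\|u_p\|_2^2,
$$
$$
H_n=\sup_{q\le n}\big(\|\nabla u_{\le q}\|_\infty-\varepsilon\nu\lambda_q^2\big)_+ .
$$
The next lemma bounds the growth rate of $\mathcal E$ using only frequencies up to the cutoff.

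**Lemma 4.** *There is $C_1=C_1(\chi,\sigma,\zeta)$ such that, for all divergence-free $u\in H^1$, all $\varepsilon,\nu\ge0$, and all $\kappa,n$ with $a\lambda_n\le\kappa\le a\lambda_{n+1}$,*
$$
2|\langle u\cdot\nabla u,Wu\rangle|\le C_1\big(H_n\mathcal E+\varepsilon\nu\mathcal D\big).
$$

*Proof.* For divergence-free fields, $\mathcal B(f,g,h)=\int(f\cdot\nabla g)\cdot h$ is antisymmetric in $g,h$. Put
$$
\mathcal T(f,g,h)=\mathcal B(f,g,Wh)+\mathcal B(f,h,Wg),\qquad\Gamma_m=\sup_{q\le m}\|\nabla u_{\le q}\|_\infty .
$$
We must estimate $\mathcal T(u,u,u)$. Since $\mathcal T$ is continuous on $(H^1)^3$, it suffices to estimate $\sum_{|i|,|j|,|k|\le L}\mathcal T(u_i,u_j,u_k)$ uniformly in $L$.

If $j,k>n$, then $W$ acts on $u_j$ and $u_k$ as the constant $\kappa^\sigma$, so the term vanishes by antisymmetry. A term also vanishes, by Fourier support, if its two largest indices differ by more than $3$. We may therefore restrict to triples whose smallest index is at most $n$ and whose other two indices $p,p'$ satisfy $|p-p'|\le3$.

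In each such triple, mark the first slot carrying the smallest index. Sum over that index, keeping the slot and $p,p'$ fixed. The marked slot then contains
$$
f=\sum_{-L\le q\le m}u_q,\qquad\text{where } m\le\min\{p,p',n\}\ \text{ and }\ \|\nabla f\|_\infty\le2\Gamma_m .
$$
We claim that each resulting term is at most
$$
C\,\Gamma_m\,w_p\|u_p\|_2\|u_{p'}\|_2 \tag{12}
$$
in absolute value.

*First slot.* Multiply $W_\kappa$ by a smooth radial annular cutoff at scale $\lambda_p$, equal to $1$ on the supports of $\hat u_p$ and $\hat u_{p'}$. By (10), the resulting multiplier $\widetilde W$ has a kernel $k$ with $\|k\|_1\le Cw_p$ and $\||x|k\|_1\le Cw_p\lambda_p^{-1}$. We have
$$
\mathcal T(f,u_p,u_{p'})=\big\langle[\widetilde W,f\cdot\nabla]u_p,\,u_{p'}\big\rangle,
$$
$$
[\widetilde W,f\cdot\nabla]u_p(x)=\int k(x-y)\,\big(f(y)-f(x)\big)\cdot\nabla u_p(y)\,dy .
$$
Young's and Bernstein's inequalities give (12).

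*Second or third slot.* These cases are symmetric, and
$$
\mathcal T(u_p,f,u_{p'})=\mathcal B(u_p,f,Wu_{p'})-\mathcal B(u_p,Wf,u_{p'}).
$$
The first term obeys (12) by Hölder's inequality. So does the second, because the $L^1$ kernel bound gives
$$
\|\nabla Wf\|_\infty\le C\sum_{q\le m}\lambda_q^\sigma\|\nabla u_q\|_\infty\le C\lambda_m^\sigma\Gamma_m\le Cw_p\Gamma_m.
$$
The last step uses $\lambda_m\le\min\{\lambda_p,2\kappa\}$. This proves the claim.

Summing (12) over $|p-p'|\le3$, and using $w_p\asymp w_{p'}$, we get
$$
|\mathcal T(u,u,u)|\le C\sum_p\Gamma_{\min\{p,n\}}\,w_p\|u_p\|_2^2 .
$$
Finally, $\Gamma_{\min\{p,n\}}\le H_n+\varepsilon\nu\lambda_p^2$. ∎

We next relate $F_N$ to the $A_q$. Let $n(t)$ be the largest integer with $\nu\lambda_{n(t)}^2(T-t)\le K$, and let $n(t)=\infty$ if $\nu=0$. Then $F_N=H_{\min\{N,n(t)\}}$. Since $\lambda_q^2-\lambda_{q-1}^2=\frac34\lambda_q^2$, the triangle inequality gives
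$$
H_{q-1}\le H_q\le H_{q-1}+\Big(\|\nabla u_q\|_\infty-\tfrac34\varepsilon\nu\lambda_q^2\Big)_+ . \tag{13}
$$
Suppose $c_0\le\bar c:=3\varepsilon/(4C_B)$. By (9), the last term in (13) vanishes when $q$ is inactive, and it is always at most $C_B\|\omega_q\|_\infty$. Also, $q\le n(t)$ exactly when $t\ge T_q$. Hence, for $M\le N$ and $0\le t_0<T$,
$$
\int_{t_0}^TF_N\,dt\le CU\lambda_M^{5/2}(T-t_0)+C_B\sum_{M<q\le N}A_q . \tag{14}
$$
Taking $M=0$ and $t_0=0$ shows that the first inequality in Theorem 1 implies the second, after decreasing $\delta$ and increasing $C_u$.

## 3. Proofs of Theorems 1 and 2

### 3.1. Theorem 1 for $\nu=0$

Take $\sigma=6$ and $b=\frac12$. For $N\ge0$ put $S_N=\int_0^TF_N\,dt$, which is finite by (9). Lemma 4 with $\kappa=\lambda_N$ and $n=N$ gives $\mathcal E'\le C_1F_N\mathcal E$. Therefore
$$
\lambda_N^6\|u_{N+1}(t)\|_2^2\le C\mathcal E(t)\le C\|u(0)\|_{H^3}^2e^{C_1S_N}\qquad(t<T).
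$$
By Bernstein's inequality,
$$
\int_0^T\|\nabla u_{N+1}\|_\infty\,dt\le By_N,\qquad y_N:=\lambda_N^{-1/2}e^{C_1S_N/2},\quad B:=CT\|u(0)\|_{H^3}. \tag{15}
$$
By (13), $S_{N+1}\le S_N+By_N$, and so
$$
y_{N+1}\le2^{-1/2}e^{C_1By_N/2}\,y_N .
$$
Let $y_*=(\log2)/(2C_1B)$. If $y_N\le y_*$ for some $N$, then by induction $y_{N+j}\le2^{-j/4}y_*$ for all $j\ge0$. Summing (15) then gives $\nabla u\in L^1(0,T;L^\infty)$, and $T$ is regular by (E).

So if $T$ is singular, then $y_N>y_*$ for every $N$. That is,
$$
C_1S_N\ge N\log2+2\log y_* .\qquad∎
$$

### 3.2. A lower bound for $\nu>0$

**Proposition 5.** *Let $\nu>0$ and $1<\sigma<\beta$. There are $\varepsilon,C_1,C>0$, depending only on $\chi,a,K,\sigma$, with the following property. If $T$ is singular, then for all $t_0\in[0,T)$ and all $N\in\mathbb Z$,*
$$
C_1\int_{t_0}^TF_N\,dt\ \ge\ \log\frac{\nu^2\,\lambda_N^{\sigma-1}\,\big(\nu(T-t_0)\big)^{\sigma/2}}{U^2}-C. \tag{16}
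$$

*Proof.* Choose $b<1$ so that $\eta:=1-\sigma/(\beta b^2)>0$. Take $C_1$ from Lemma 4 and put $\varepsilon=\eta/C_1$. We use the moving cutoff
$$
\kappa(t)=a\Big(\frac K{\nu(T-t)}\Big)^{1/2}.
$$
It satisfies $a\lambda_{n(t)}\le\kappa(t)<a\lambda_{n(t)+1}$ and $\kappa'/\kappa=2\nu\kappa^2/\beta$. By (11),
$$
\partial_tW_{\kappa(t)}\le2\nu(1-\eta)|\xi|^2W_{\kappa(t)} . \tag{17}
$$

*Step 1: the energy inequality.* In distributions on $(0,T)$,
$$
\mathcal E'\le\langle(\partial_tW)u,u\rangle-2\nu\mathcal D-2\langle u\cdot\nabla u,Wu\rangle. \tag{18}
$$
To justify this for a Leray–Hopf solution, write $\mathcal E=\kappa^\sigma\|u\|_2^2-\langle Vu,u\rangle$ with $V=\kappa^\sigma-W$. The energy inequality gives $(\|u\|_2^2)'\le-2\nu\|\nabla u\|_2^2$ in distributions. The symbol of $V$ is supported in $|\xi|\le\kappa$. By the equation, $\mathbf 1_{|\xi|\le R}\hat u$ is Lipschitz in time with values in $L^2$, for each $R$. Thus $\langle Vu,u\rangle$ is locally absolutely continuous, with derivative
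$$
\langle(\partial_tV)u,u\rangle-2\nu\langle V\nabla u,\nabla u\rangle-2\langle u\cdot\nabla u,Vu\rangle .
$$
Since $\langle u\cdot\nabla u,u\rangle=0$ for a.e. $t$, subtraction gives (18).

Let $H(t)=H_{n(t)}(t)$, which is locally bounded on $[0,T)$ by (9). From (17), (18) and Lemma 4,
$$
\mathcal E'+\eta\nu\mathcal D\le C_1H\mathcal E .
$$
Put $G(t)=\int_{t_0}^tH$ and $\mathcal E_0=\kappa(t_0)^\sigma U^2$. Since $\mathcal E(t)\le\kappa(t)^\sigma U^2$ for every $t$, Grönwall's inequality gives
$$
\mathcal E(t)+\eta\nu\int_{t_0}^t\mathcal D\le\mathcal E_0\,e^{C_1G(t)}\quad\text{for a.e. }t\in(t_0,T). \tag{19}
$$

*Step 2: shells above $N$.* Let $S=\int_{t_0}^TF_N\,dt$. If $N<q\le n(t)$, then $\lambda_q\le2\kappa(t)$. Since $\sigma>1$, Bernstein's inequality gives
$$
\|\nabla u_q\|_\infty^2\le C_2\lambda_q^{5-\sigma}\mathcal E\le C_2\lambda_N^{1-\sigma}\mathcal E\,\lambda_q^4 .
$$
Suppose, for a contradiction, that
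$$
C_2\lambda_N^{1-\sigma}\mathcal E_0\,e^{C_1(S+1)}\le\big(\tfrac34\varepsilon\nu\big)^2. \tag{20}
$$
For a.e. $t$ with $G(t)\le S+1$, (19) and (20) give $\|\nabla u_q(t)\|_\infty\le\frac34\varepsilon\nu\lambda_q^2$ for $N<q\le n(t)$. By (13), $H(t)=F_N(t)$ at such times.

Since $G$ is nondecreasing, $G(t)\le S+1$ therefore implies $G(t)\le S$. By continuity, $G\le S$ on all of $[t_0,T)$. So (19) gives
$$
\mathcal E\in L^\infty(t_0,T),\qquad\mathcal D\in L^1(t_0,T). \tag{21}
$$

*Step 3: contradiction.* Let $\sigma'=\min\{\sigma,2\}>1$. For $t$ near $T$, splitting frequencies at $1$ and $\kappa$ gives
$$
\|\nabla u\|_2^2\le U^2+C\kappa^{2-\sigma'}\mathcal E+\kappa^{-\sigma}\mathcal D .
$$
By (8) the left side is at least $c\nu^2\kappa$. By (21) the first two terms on the right are $o(\kappa)$ as $t\to T$. Hence $\mathcal D\ge\frac c2\nu^2\kappa^{1+\sigma}$ for a.e. $t$ near $T$.

But $\kappa^{1+\sigma}$ is a multiple of $(T-t)^{-(1+\sigma)/2}$, which is not integrable. This contradicts (21). So (20) fails, and taking logarithms gives (16). ∎

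### 3.3. Theorem 1 for $\nu>0$, and Theorem 2

For Theorem 1, apply Proposition 5 with $\sigma=(1+\beta)/2$ and $t_0=0$, and then use (14).

For Theorem 2, the hypothesis on $\theta$ lets us choose $\sigma\in(1,\beta)$ with
$$
\gamma:=(\sigma-1)\theta-\tfrac54\sigma>0 .
$$
For $M$ so large that $\lambda_M^{-5/2}\le T$, take $t_0=T-\lambda_M^{-5/2}$ and $N=\lfloor\theta M\rfloor$. If $T$ is singular, (14) and (16) give
$$
C_1C_B\sum_{M<q\le\theta M}A_q\ge\gamma M\log2-C',
$$
where $C'$ depends only on $\chi,a,K,\theta,\nu,U$. Theorem 2 follows with $\delta=\gamma\log2/(2C_1C_B)$. ∎

## 4. Proof of Theorem 3

The proof shows that (7) prevents energy from concentrating at a point. This improves Bernstein's inequality by a factor tending to zero, after which Theorem 1 applies.

We will use the following case of Hölder's inequality. For $r\geq0$ and $-1\le s<0$,
$$
\int_s^0r^{3/2}\,ds'\le C|s|^{1/3}\Big(\int_{-1}^0|s'|^{1/9}r^{5/2}\,ds'\Big)^{3/5}. \tag{22}
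$$

### 4.1. A Liouville lemma

**Lemma 6.** *Let $v\in C_w([-1,0);L^2)\cap L^\infty(-1,0;L^2)$ be a weak solution of the Euler equations. Let $\varrho\ge1$ be measurable, with*
$$
\int_{-1}^0|s|^{1/9}\varrho(s)^{5/2}\,ds<\infty .
$$
*Suppose that, for a.e. $s$,*
$$
\operatorname{supp}\hat v(s)\subset\{|\xi|\le\varrho(s)\},\qquad\|v(s)\|_{L^2(|x|\ge1)}\le C|s|^{1/6}.
$$
*Then $v=0$.*

*Proof.* Fix $s_0$ for which $\hat v(s_0)$ has compact support. It suffices to show that $v(s_0)=0$.

*Smoothness.* By Bernstein's inequality, $\|v\|_\infty\le C\varrho^{3/2}$ and $\|\nabla v\|_\infty\le C\varrho^{5/2}$. The second bound is locally integrable on $[s_0,0)$, so the equation gives $\partial_sv\in L^1_{\rm loc}([s_0,0);L^2)$. Let $\tilde v$ be the smooth solution with $\tilde v(s_0)=v(s_0)$. Then
$$
\frac d{ds}\|v-\tilde v\|_2^2\le2\|\nabla\tilde v\|_\infty\|v-\tilde v\|_2^2,
$$
so $v=\tilde v$ as long as $\tilde v$ exists. By (E), $v$ is smooth on $[s_0,0)$, with values in every $H^k$.

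*The gradient away from the origin.* Write $v=\varrho^3k(\varrho\,\cdot)*v$, where $k$ is a Schwartz function whose Fourier multiplier equals $1$ on the unit ball. For $|x|\ge2$, split the convolution into the regions $|y|\ge1$ and $|y|<1$. Cauchy–Schwarz gives
$$
|\nabla v(x,s)|\le\varrho^{5/2}\Big(\|\nabla k\|_2\|v\|_{L^2(|y|\ge1)}+\|\nabla k\|_{L^2(|z|\ge\varrho)}\|v\|_2\Big)\le C|s|^{1/6}\varrho^{5/2}+C .
$$
Hence
$$
\int_{s_0}^0\|\nabla v(s)\|_{L^\infty(|x|\ge2)}\,ds<\infty. \tag{23}
$$

*Transport.* Let $X(y,s)$ be the volume-preserving flow of $v$, with $X(y,s_0)=y$. By (22), $d:=\int_{s_0}^0\|v\|_\infty ds$ is finite. Trajectories starting in $\Omega=\{|y|>d+2\}$ therefore stay in $\{|x|>2\}$. By (23), $\nabla X$ is bounded on $\Omega\times[s_0,0)$.

Let $P$ be the pressure of $v$. The Euler equations give Weber's identity
$$
\partial_s\big[(\nabla X)^{\mathsf T}v(X,s)\big]=\nabla_y\big[(\tfrac12|v|^2-P)(X,s)\big].
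$$
So for every divergence-free $\psi\in C_c^\infty(\Omega)$ and a.e. $s\in(s_0,0)$,
$$
\Big|\int v(s_0)\cdot\psi\,dy\Big|=\Big|\int v(X,s)\cdot(\nabla X)\psi\,dy\Big|\le C\|\psi\|_2\,|s|^{1/6}.
$$
Letting $s\to0$ shows that $\operatorname{curl}v(s_0)=0$ in $\Omega$.

Since $\hat v(s_0)$ has compact support, $v(s_0)$ is real analytic, so its curl vanishes everywhere. A divergence-free, curl-free field in $L^2$ is zero. ∎

### 4.2. Reduction and the energy measure

Take $\bar c$ from Theorem 1 with $K=2$. Suppose that (7) holds but $u\notin C([t',T];H^3)$ for some $t'>0$. By (L), $u$ is smooth near some $t_1\in(0,t')$. Let $T_*$ be the supremum of the times $t\le T$ with $u\in C([t_1,t];H^3)$. By (L) again, $T_*$ is singular.

We restrict to $[t_1,T_*]$ and translate time. We may thus assume that $u$ is smooth on $[0,T)$, that $T$ is singular, and that
$$
\int_0^T\min\{\Lambda,\lambda_N\}^{5/2}\,dt\le C_0N\quad\text{for all }N\text{ in an infinite set }\mathcal N\subset\mathbb N. \tag{24}
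$$
From now on constants may depend on $u,\nu,T,C_0$, but not on $N$.

Let $\phi$ be smooth and constant outside a compact set. On $[0,T)$,
$$
\frac d{dt}\int|u|^2\phi=-2\nu\int|\nabla u|^2\phi+\nu\int|u|^2\Delta\phi+\int(|u|^2+2P)\,u\cdot\nabla\phi . \tag{25}
$$
The Calderón–Zygmund bound $\|P\|_{3/2}\le C\|u\|_3^2$ shows that the last term is at most $C\|\nabla\phi\|_\infty\|u\|_3^3$ in absolute value. Also,
$$
\|u\|_3^3\le CU^{3/2}\|\nabla u\|_2^{3/2}. \tag{26}
$$
So the right side of (25) is integrable on $(0,T)$. Consequently $|u(t)|^2dx$ converges weakly-$*$, as $t\to T$, to a finite measure $\mu$.

Taking $\phi=1-\chi(\cdot/L)$ in (25) and dropping the nonpositive term gives
$$
\lim_{L\to\infty}\ \sup_{t<T}\int_{|x|\ge L}|u(t)|^2\,dx=0. \tag{27}
$$

### 4.3. The measure $\mu$ has no atoms

Suppose that $\mu$ has an atom. After a translation, $\mu(\{0\})=\mathfrak m>0$.

*Step 1: choice of scale.* For large $N\in\mathcal N$ and integers $j\in[N/4,N/2]$, put $\tau_j=\lambda_j^{-5/2}$ and
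$$
I_j=\int_{T-\tau_j}^T\Big(\frac{T-t}{\tau_j}\Big)^{1/9}\min\{\Lambda(t),\lambda_N\}^{5/2}\,dt .
$$
For fixed $t$, the weights $((T-t)/\tau_j)^{1/9}$ with $\tau_j\ge T-t$ form a geometric progression bounded by $1$. So (24) gives $\sum_jI_j\le CN$, and some $j=j(N)$ has $I_j\le C$.

For this $j$ put $\ell=\lambda_j^{-1}$ and $\tau=\ell^{5/2}$. Then $\lambda_N^{-1/2}\le\ell\le\lambda_N^{-1/4}$. For $-1\le s<0$ define
$$
v^N(x,s)=\ell^{3/2}u(\ell x,T+\tau s),\qquad r_N(s)=\ell\min\{\Lambda(T+\tau s),\lambda_N\}.
$$
The field $v^N$ solves the Navier–Stokes equations with viscosity $\nu\ell^{1/2}$, which tends to $0$ as $N\to\infty$. Moreover,
$$
\|v^N(s)\|_2\le U,\qquad\int_{-1}^0|s|^{1/9}r_N^{5/2}\,ds=I_j\le C. \tag{28}
$$

*Step 2: $v^N$ is almost band-limited.* Write $u=u^\flat+u^\sharp$, where $u^\flat(t)=u_{\le Q(t)}(t)$ if $\Lambda(t)\le\lambda_N$, and $u^\flat(t)=0$ otherwise. Let $v^N=v^{N\flat}+v^{N\sharp}$ be the rescaled decomposition. Then $\|v^{N\flat}(s)\|_2\le U$, and the Fourier support of $v^{N\flat}(s)$ lies in $|\xi|\le2r_N(s)$.

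For $q>Q(t)$, the definition of $Q$ gives
$$
\|u_q\|_3\le\|u_q\|_\infty^{1/3}\|u_q\|_2^{2/3}\le C\lambda_q^{1/3}\min\{U,\ \lambda_q^{-1}\|\nabla u\|_2\}^{2/3}.
$$
Sum in $q$, splitting at $\lambda_q=\|\nabla u\|_2/U$. This gives $\|u^\sharp\|_3^3\le C\|\nabla u\|_2$ whenever $\Lambda\le\lambda_N$.

By (24), the remaining set of times $\{\Lambda>\lambda_N\}$ has measure at most $C_0N\lambda_N^{-5/2}$. On that set we use (26). Since $\nabla u\in L^2_tL^2_x$, Hölder's inequality gives
$$
\begin{aligned}
\int_{-1}^0\|v^{N\sharp}\|_3^3\,ds&=\ell^{-1}\int_{T-\tau}^T\|u^\sharp\|_3^3\,dt\le C\ell^{-1}\Big(\tau^{1/2}+\big(N\lambda_N^{-5/2}\big)^{1/4}\Big)\\
&\le C\big(\ell^{1/4}+N^{1/4}\lambda_N^{-1/8}\big)\longrightarrow0 .
\end{aligned} \tag{29}
$$
Bernstein's inequality gives $\|v^{N\flat}\|_3^3\le Cr_N^{3/2}$. By (22), (28) and (29),
$$
\limsup_{N\to\infty}\int_s^0\|v^N\|_3^3\,ds'\le C|s|^{1/3}. \tag{30}
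$$

*Step 3: passage to the limit.* The sequence $v^N$ is bounded in $L^\infty_sL^2_x$, and $\partial_sv^N$ is bounded in $L^\infty_sH^{-3}_x$. Along a subsequence, $v^N(s)\rightharpoonup v(s)$ in $L^2$ for every $s$, and $v$ is weakly continuous.

Let $J_h$ be spatial mollification at scale $h$, and let $\mathcal O$ be a ball. Then
$$
\|v^N-J_hv^N\|_{L^2(\mathcal O)}\le Ch\,r_N+C_{\mathcal O}\|v^{N\sharp}\|_3 .
$$
The integrals $\int_{-1}^0r_N\,ds$ are bounded, by (22) and (28). For fixed $h$, $J_hv^N\to J_hv$ pointwise and boundedly. Letting $N\to\infty$ and then $h\to0$, we get $v^N\to v$ in $L^1(-1,0;L^2(\mathcal O))$.

By (28) the convergence also holds in $L^2(-1,0;L^2(\mathcal O))$. Hence $v$ is a weak solution of the Euler equations. Passing to a further subsequence, for a.e. $s$ we have $v^N(s)\to v(s)$ in $L^2_{\rm loc}$ and $v^{N\sharp}(s)\to0$ in $L^3$.

Put $r=\liminf r_N$. By Fatou's lemma, $\int_{-1}^0|s|^{1/9}r^{5/2}ds<\infty$. For a.e. $s$, $v^{N\flat}(s)\to v(s)$ as tempered distributions. Taking an $s$-dependent subsequence with $r_N(s)\to r(s)$, we see that
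$$
\operatorname{supp}\hat v(s)\subset\{|\xi|\le2r(s)\}.
$$

*Step 4: the limit carries exactly the atom.* Let $\phi\in C_c^\infty$. Integrate (25), with test function $\phi(\cdot/\ell)$, over $(T+\tau s,T)$. This gives
$$
\Big|\int|v^N(s)|^2\phi\,dx-\int\phi(x/\ell)\,d\mu\Big|\le C\|\nabla\phi\|_\infty\int_s^0\|v^N\|_3^3\,ds'+C_\phi\Big(\ell^{1/2}+\int_{T-\tau}^T\|\nabla u\|_2^2\,dt\Big).
$$
As $N\to\infty$, the last term tends to $0$, and $\int\phi(x/\ell)\,d\mu\to\mathfrak m\phi(0)$. By (30), for a.e. $s$ and all $\phi\in C_c^\infty$,
$$
\Big|\int|v(s)|^2\phi\,dx-\mathfrak m\phi(0)\Big|\le C\|\nabla\phi\|_\infty|s|^{1/3}.
$$
Taking $\phi=\chi(\cdot/L)$ and letting $L\to\infty$ gives $\|v(s)\|_2^2=\mathfrak m$. Taking $\phi=\chi$ then gives
$$
\int_{|x|\ge1}|v(s)|^2\,dx\le\mathfrak m-\int|v(s)|^2\chi\,dx\le C|s|^{1/3}.
$$
Lemma 6, with $\varrho=1+2r$, now gives $v=0$. This contradicts $\|v(s)\|_2^2=\mathfrak m>0$. So $\mu$ has no atoms.

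### 4.4. End of the proof

We first claim that
$$
\lim_{\rho\to0}\ \sup_{t<T,\ x\in\mathbb R^3}\ \int_{B(x,\rho)}|u(t)|^2=0. \tag{31}
$$
Otherwise there are $\rho_i\to0$, points $x_i$ and times $t_i$ for which these integrals stay above some $c>0$. By (27) the $x_i$ are bounded, so we may assume $x_i\to x_*$. Since $u$ is bounded on $\mathbb R^3\times[0,T']$ for each $T'<T$, we have $t_i\to T$. Then every closed ball centred at $x_*$ has $\mu$-measure at least $c$. So $x_*$ is an atom, contrary to §4.3.

Write $\omega_q=\lambda_q^4k(\lambda_q\cdot)*u$, with $k$ a fixed matrix-valued Schwartz function. Cauchy–Schwarz gives
$$
\lambda_q^{-5/2}|\omega_q(x,t)|\le\|k\|_2\,\|u(t)\|_{L^2(B(x,\lambda_q^{-1/2}))}+U\|k\|_{L^2(|z|\ge\lambda_q^{1/2})} .
$$
By (31),
$$
e_q:=\sup_{t<T}\lambda_q^{-5/2}\|\omega_q(t)\|_\infty\longrightarrow0\qquad(q\to\infty).
$$
A shell $q$ that is active at time $t$ has $\lambda_q\le\Lambda(t)$. So for fixed $q_0$ and $N\in\mathcal N$, (24) gives
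$$
\sum_{q_0<q\le N}A_q\le C\Big(\sup_{q>q_0}e_q\Big)\int_0^T\min\{\Lambda,\lambda_N\}^{5/2}\,dt\le CN\sup_{q>q_0}e_q .
$$
Each $A_q$ is finite. Divide by $N$, let $N\to\infty$ in $\mathcal N$, and then let $q_0\to\infty$. We obtain
$$
\liminf_{N\to\infty}\frac1N\sum_{q=1}^NA_q=0 .
$$
By Theorem 1, $T$ is regular. This contradiction proves Theorem 3. ∎
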